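# Secure Communication over Parallel and Fading Channels with Public Discussion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Parallel wire-tap channels are investigated in which the legitimate nodes may also hold an unlimited public discussion. Without discussion, a subchannel contributes exactly its own secrecy capacity to a parallel system. With discussion, its contribution is shown to depend on the other subchannels. The largest possible contribution, called the marginal secrecy capacity, is determined in single-letter form for every discrete memoryless wire-tap channel. It is approached by adding a companion channel whose own capacity is arbitrarily small. The formula is additive, and it characterizes the channels that are useless in every parallel system. For a channel with no wire-tapper, it equals Wyner's common information, maximized over the input, rather than the Shannon capacity. The corresponding theorem is obtained for correlated sources. The results are then applied to fading channels with channel state information at all nodes, for which a sharp bound on the ergodic capacity is derived.

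# 1 Introduction

The wire-tap channel of Wyner [1] and of Csiszár and Körner [2] is the basic model of secure transmission. Liang, Poor and Shamai [3] proved that the secrecy capacity of a parallel wire-tap channel is the sum of the secrecy capacities of its subchannels. Their analysis of fading rests on this fact: each fading state is one subchannel, and the ergodic secrecy capacity is an average over the states.

The transmitter in [3] learns the channel state by feedback. Maurer [4] and Ahlswede and Csiszár [5] showed that public discussion can do much more, and may yield secrecy even when the wire-tapper has the better channel. No formula is known for the resulting capacity. Upper bounds were given in [6, 7, 8], and the conditions for positive capacity were studied in [6, 9]. A recent account is [10].

Whether the sum rule of [3] survives public discussion is a natural question. Prettico and Acín [11] gave evidence that it does not. Pauwels, Gisin and Renner [12] recently found sources that cost secret bits to create but yield none, and asked whether such sources can be activated by other resources.

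In this paper, we determine how much a given channel can add to a parallel system. We show that the supremum, over all companion channels, of the increase in capacity is

$$\inf_{J:\,X\to J\to Y}\ \sup_{p(x)p(u,v|x,y)}\big[I(U;J|V)-I(U;Z|V)\big].$$

The result holds for every finite channel, with no degradedness assumption, although the capacity of the channel itself is unknown. The sum rule therefore fails even for the binary symmetric and erasure channels, and we obtain the exact amount by which it can fail. The quantity is a classical counterpart of the potential capacities of Winter and Yang [13].

The converse adapts the auxiliary receiver argument of Gohari and Anantharam [8]. The main contribution is the achievability proof, which constructs the companion and bounds its capacity under all interactive protocols. It borrows the encrypted tables of secure computation [16], the heavy-query method of Impagliazzo and Rudich [17], and the principle that a random table remains unpredictable at most points after limited leakage [18]. The companion has very large alphabets, and its capacity is shown to be arbitrarily small rather than zero.

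Throughout, logarithms are to the base 2, $h_b$ is the binary entropy function, and distances between distributions are total variation distances.

Section 2 gives the model and the main theorem. Section 3 treats fading channels, and Section 4 concludes. The main proofs are in the appendices.

# 2 Parallel Wire-tap Channels with Public Discussion

## 2.1 Channel Model

A wire-tap channel $\mathsf P$ is a transition law $p(y,z|x)$ on finite alphabets. The transmitter sends $X$, the receiver observes $Y$, and the wire-tapper observes $Z$. The parallel channel with independent subchannels $\mathsf P$ and $\mathsf Q$ is denoted by $\mathsf P\times\mathsf Q$.

A protocol of length $N$ and rate $R$ consists of the following:

- Independent private randomness at the transmitter and the receiver;
- Finitely many public messages in both directions, sent before, between and after the channel uses, and denoted collectively by $F$;
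- Channel inputs that depend on the transmitter's randomness and on the past public messages;
- Keys $K,\hat K\in\{0,1\}^{\lfloor NR\rfloor}$, computed by the transmitter and the receiver, respectively.

The rate $R$ is *achievable* if some sequence of protocols satisfies

$$\Pr\{K\ne\hat K\}\to0,\qquad H(K|F,Z^N)=NR-o(N).$$

The capacity $C(\mathsf P)$ is the supremum of the achievable rates. It is unchanged under strong secrecy [19]. The key protects a message of the same rate through a one-time pad on the public link.

We use two standard facts [4, 5]. First, the legitimate variables have a law of the form

$$\alpha(f,k,x^N)\,\beta(f,\hat k,y^N)\prod_{i=1}^N p(y_i|x_i).\tag{1}$$

Given these variables, the $Z_i$ are independent with laws $p(z|x_i,y_i)$. Second, every protocol satisfies

$$H(K|F,Z^N)-H(K|\hat K)\le NC(\mathsf P),\tag{2}$$

because it can be repeated and followed by binning and privacy amplification.

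The *marginal secrecy capacity* of $\mathsf P$ is

$$C_m(\mathsf P)=\sup_{\mathsf Q}\big[C(\mathsf P\times\mathsf Q)-C(\mathsf Q)\big],\tag{3}$$

where the supremum is over all finite wire-tap channels.

## 2.2 Marginal Secrecy Capacity of a Subchannel

A *separator* of $\mathsf P$ is a factorization $p(y|x)=\sum_jp(j|x)p(y|j)$ through a finite alphabet. It defines a variable $J$, generated from $(X,Y)$ by

$$p(j|x,y)=\frac{p(j|x)p(y|j)}{p(y|x)}.$$

Thus $X\to J\to Y$ under every input distribution.

A *test* is an input distribution $p(x)$ together with a finite-output channel $p(u,v|x,y)$. It is always understood that $(U,V)\to(X,Y)\to(J,Z)$. Define

$$\Pi(\mathsf P)=\inf_{\text{separators}}\ \sup_{\text{tests}}\big[I(U;J|V)-I(U;Z|V)\big].\tag{4}$$

**Theorem 1.** *For every wire-tap channel $\mathsf P$,*

$$C_m(\mathsf P)=\Pi(\mathsf P).$$

*Moreover, for every $\epsilon>0$ there is a wire-tap channel $\mathsf Q$ such that*

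$$C(\mathsf Q)\le\epsilon\qquad\text{and}\qquad C(\mathsf P\times\mathsf Q)\ge\Pi(\mathsf P)-\epsilon.\tag{5}$$

The converse is proved in Appendix A and the achievability in Appendix C. The latter uses a second form of (4), which is proved in Appendix B.

**Lemma 1.** *We have*

$$\Pi(\mathsf P)=\sup_{\text{tests}}\Big[H(U|V,Z)-\sup_JH(U|V,J)\Big],\tag{6}$$

*where the inner supremum is over all finite $J$ with $X\to J\to Y$ under the input distribution of the test.*

**Remark 1.** *The variables $U$ and $V$ may depend on $X$ and $Y$ jointly, although neither node knows both. The companion makes this possible. It holds a key that can be unlocked only if each node submits a sequence, and unlocking gives the wire-tapper a report on the submitted pair. The report is harmless if the pair comes from $\mathsf P$. It reveals the key if the pair was arranged by public discussion.*

In the source model, the three nodes observe i.i.d. copies of a triple $(X,Y,Z)$, and the transmitter does not choose $X$.

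**Theorem 2.** *Theorem 1 and Lemma 1 hold when $\mathsf P$ and $\mathsf Q$ are sources, with $p(x)$ fixed in (4) and (6).*

*Proof.* Appendices A and B apply with $p(x)$ fixed. The scheme in Appendix C uses i.i.d. inputs on both subchannels. The companion with uniform input is therefore a suitable source, and its capacity is at most that of the companion channel. □

For sources, (4) is the upper bound of [8] with the auxiliary receiver restricted to $I(X;Y|J)=0$. Theorem 2 gives this expression an exact operational meaning.

The sum rule of [3] is restored when the capacity is replaced by the marginal capacity.

**Corollary 1.** $C_m(\mathsf P_1\times\cdots\times\mathsf P_L)=\sum_{l=1}^L\Pi(\mathsf P_l)$.

*Proof.* The upper bound follows from (3) by removing one subchannel at a time. For the lower bound, use a product of tests in (6). The first entropy is then additive. Any admissible $J$ is admissible for each subchannel, and

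$$H(U_1,\dots,U_L|V_1,\dots,V_L,J)\le\sum_lH(U_l|V_l,J).\qquad\square$$

**Corollary 2.** *We have $C(\mathsf P\times\mathsf Q)=C(\mathsf Q)$ for every $\mathsf Q$ if and only if there is a separator, possibly with an infinite alphabet, such that $p(z|x,y)$ is less noisy than $p(j|x,y)$. The same holds for sources.*

*Proof.* By Appendix B, the infimum in (4) is unchanged, and is attained, when infinite alphabets are allowed. The less noisy condition makes the supremum in (4) zero. Conversely, any law of $(U,X,Y)$ on the pairs with $p(y|x)>0$ occurs in some test, conditionally on one value of $V$. Take $U$ constant for the other values of $V$. A zero supremum then gives $I(U;J)\le I(U;Z)$ under that law. □

**Remark 2.** *The condition in Corollary 2 is known to imply zero capacity [9], and it was proposed in [10] as a characterization of zero capacity. Corollary 2 shows that it exactly characterizes being useless in every parallel system. The source in Table I of [12] satisfies the condition, so no source can activate it.*

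## 2.3 Subchannels with Deterministic Wire-tappers

**Corollary 3.** *If $Z$ is a function of $(X,Y)$, then*

$$C_m(\mathsf P)=\sup_{p(x)}\ \inf_{J:\,X\to J\to Y}I(X,Y;J|Z).\tag{7}$$

*In particular, if $Z$ is constant, then $C_m(\mathsf P)$ is Wyner's common information [14], maximized over the input.*

*Proof.* In (6) we have

$$I(U;J|V)-I(U;Z|V)\le I(U;J|V,Z)\le I(X,Y;J|Z).$$

As noted in [10], equality holds for $U=(X,Y)$ and $V=Z$. □

For constant $Z$, the infimum in (7) is an infimum of concave functions of $p(x)$, one for each separator. The uniform input is therefore optimal for the binary symmetric channel. For crossover probability $p\le 1/2$, the common information computed in [14] gives

$$C=1-h_b(p),\qquad C_m=1+h_b(p)-2h_b\!\left(\frac{1-\sqrt{1-2p}}2\right).$$

At $p=0.4$, these values are $0.029$ and $0.270$. As $p\to1/2$, the first is quadratic in $1-2p$ and the second is linear. Hence, by (5), the ratio of $C(\mathsf P\times\mathsf Q)$ to $C(\mathsf P)+C(\mathsf Q)$ is unbounded.

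# 3 Fading Wire-tap Channels: Ergodic Capacity

Consider an i.i.d. fading state that takes the value $l\in\{0,\dots,L\}$ with probability $\pi_l$, where $\pi_0>0$. The channel in state $l$ is $\mathsf P_l$. As in [3], all nodes know the current state. Let $C_{\rm erg}$ denote the capacity with public discussion.

**Corollary 4.** *The ergodic capacity satisfies*

$$C_{\rm erg}\le\pi_0C(\mathsf P_0)+\sum_{l=1}^L\pi_l\Pi(\mathsf P_l).\tag{8}$$

*For all $\mathsf P_1,\dots,\mathsf P_L$ and $\epsilon>0$, there is a channel $\mathsf P_0$ with $C(\mathsf P_0)\le\epsilon$ for which the two sides of (8) differ by at most $\epsilon$.*

*Proof.* Condition on the state sequence and apply Appendix A to the uses with $l\ge1$. With probability tending to one, the resulting protocol uses $\mathsf P_0$ at most $(\pi_0+o(1))N$ times. This gives (8).

For the second claim, let $m$ be large. Apply Theorem 1 and Corollary 1 to the parallel channel with $\lfloor m\pi_l\rfloor$ copies of each $\mathsf P_l$, $l\ge1$. Let $\mathsf P_0$ be its companion, diluted as in Appendix C.5 with $\beta=1/(m\pi_0)$. The scheme of Appendix C makes all channel uses before any discussion, so the order of the states is irrelevant. □

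Thus the ergodic capacity need not be the average of the capacities of the states.

As an example in which the wire-tapper is present, consider binary on-off fading with state information only at the receivers. The receiver and the wire-tapper lose the input independently, with probabilities $e_1$ and $e_2$. Without discussion the secrecy capacity is $(e_2-e_1)^+$, and with discussion it is $(1-e_1)e_2$ [5].

**Corollary 5.** *If $e_1\le1/2$, the on-off fading channel has $C_m=e_2$.*

*Proof.* The separator $J=X$ gives $\Pi\le\max_{p(x)}H(X|Z)=e_2$. For the reverse inequality, take $X$ uniform, $U=(X,Y)$ and $V$ constant in (6). The common information of $X$ and $Y$ is one bit when $e_1\le1/2$ [15]. Hence $\Pi\ge1-I(X,Y;Z)=e_2$. □

With a suitable companion, this channel is therefore worth as much as one whose legitimate link never fades.

# 4 Conclusions

We have determined the largest contribution that a wire-tap channel, or a correlated source, can make to a parallel system with public discussion. The answer is single-letter and additive, and it is approached with companions of vanishing capacity. It identifies the channels that never help, and it gives a sharp bound for fading channels. Our proof does not decide whether two channels of exactly zero capacity can have positive capacity together. It also does not cover continuous alphabets.

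# Appendix

# A Proof of Theorem 1: Converse

We use the identity of Csiszár and Körner [2]. Suppose that $(K,\Omega)\to W^N\to(J^N,Z^N)$, where the last step is a product of channels. Put $V_i=(\Omega,J^{i-1},Z_{i+1}^N)$. Then $(K,V_i)\to W_i\to(J_i,Z_i)$, and a telescoping sum gives

$$H(K|\Omega,Z^N)-H(K|\Omega,J^N)=\sum_{i=1}^N\big[I(K;J_i|V_i)-I(K;Z_i|V_i)\big].\tag{9}$$

Consider a protocol for $\mathsf P\times\mathsf Q$. Fix a separator of $\mathsf P$, and generate $J_i$ from the $i$th input-output pair $W_i=(X_i,Y_i)$ of $\mathsf P$. Let $\Omega$ consist of $F$ and the wire-tapper's outputs of $\mathsf Q$. Each $W_i$ has a law of the form $p(x)p(y|x)$. Hence each term in (9) is at most the supremum over tests in (4).

The joint law of $(K,\hat K,\Omega,J^N)$ can be produced with $\mathsf Q$ alone. In place of each use of $\mathsf P$, the transmitter draws $J_i$ from $p(j|X_i)$ and publishes it, and the receiver draws $Y_i$ from $p(y|J_i)$. By (2),

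$$H(K|\Omega,J^N)\le NC(\mathsf Q)+H(K|\hat K).$$

Applying Fano's inequality and taking the infimum over separators, we obtain $C(\mathsf P\times\mathsf Q)\le C(\mathsf Q)+\Pi(\mathsf P)$.

# B Proof of Lemma 1

Let $\mathcal N$ be the set of probability measures $\nu$ on pairs $(\alpha,\beta)$ of distributions on $\mathcal X$ and $\mathcal Y$ that satisfy

$$\int\alpha(x)\beta(y)\,d\nu=p(y|x)/|\mathcal X|.$$

This set is convex and weakly compact. Its finitely supported elements represent the separators, through the posteriors of $X$ and $Y$ given $J$ under the uniform input. Its other elements are the separators with infinite alphabets in Corollary 2.

If $(X,Y)$ has law $\mu$, supported on the pairs with $p(y|x)>0$, then the density of $J$ with respect to $\nu$ is

$$\gamma_\mu(\alpha,\beta)=|\mathcal X|\sum_{x,y}\mu(x,y)\frac{\alpha(x)\beta(y)}{p(y|x)}.$$

Let $\mu_{UV}$ and $\mu_V$ be the posteriors of $(X,Y)$ given $(U,V)$ and given $V$. Then

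$$I(U;J|V)=\int\mathrm E\big[\gamma_{\mu_{UV}}\log\gamma_{\mu_{UV}}-\gamma_{\mu_V}\log\gamma_{\mu_V}\big]\,d\nu.$$

The functions $\gamma_\mu\log\gamma_\mu$ are uniformly bounded and equicontinuous. The objective in (4) is therefore affine and continuous in $\nu$.

Any $\nu$ can be approximated, uniformly over tests, by finitely supported elements of $\mathcal N$. Indeed, partition the domain into small cells, and use Carathéodory's theorem to preserve the mass and the mean of $\alpha\otimes\beta$ in each cell. Hence the infimum in (4) may be taken over $\mathcal N$, where it is attained by lower semicontinuity.

Two tests can be mixed by including a time-sharing variable in $V$, and this mixes their objectives. Fan's minimax theorem [20] therefore allows the infimum and the supremum to be exchanged.

Finally, any $J$ with $X\to J\to Y$ under $p(x)$ extends to a separator, by assigning a new symbol to each input of probability zero. This gives (6).

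# C Proof of Theorem 1: Achievability

If $\Pi(\mathsf P)=0$, a trivial companion suffices. Otherwise, fix a test for which

$$h_Z=H(U|V,Z),\qquad h_J=\sup_JH(U|V,J)$$

have a positive difference, as close to $\Pi(\mathsf P)$ as desired. Extend $p(u,v|x,y)$ arbitrarily to all pairs $(x,y)$. Fix $\delta$ with $0<3\delta<\min\{1,h_Z-h_J\}$, and put

$$r=\lfloor n(h_Z-\delta)\rfloor,\qquad\ell=\lfloor n(h_Z-h_J-3\delta)\rfloor,\qquad q=2^\ell.$$

We construct a channel $\mathsf Q_0$ of capacity at most $\delta\ell+O(\log n)$. One use of $\mathsf Q_0$ and $n$ uses of $\mathsf P$ will together yield nearly $\ell$ secret bits.

## C.1 Two Ingredients

The first ingredient is a fading channel over $\mathbb F_q$. Let $\mathcal M$ be a finite set and $m=|\mathcal M|+1$. The input is $(\kappa,A)\in\mathbb F_q^{\mathcal M}\times\mathbb F_q^{\mathcal M\times m}$. The receiver observes

$$(B,\ \kappa+AB),\qquad B\text{ uniform on }\mathbb F_q^m.\tag{10}$$

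Write $W=(\kappa,A,B)\in\mathbb F_q^d$. Given a *faded set* $\mathcal S\subseteq\mathcal M$, the wire-tapper observes

$$Z^\circ=(\mathcal S,\ G,\ W+\Theta G).\tag{11}$$

Here $\Theta$ is uniform on $\mathbb F_q$. The vector $G$ is uniform, subject to vanishing in the coordinates of the rows $A_\omega$, $\omega\in\mathcal S$.

If the legitimate nodes know one $\omega\in\mathcal S$, they can publish $A_\omega$ and keep $\kappa_\omega$ as a key. The next lemma, proved in Appendix D, shows that the channel is otherwise of little use.

**Lemma 2.** *The channel (10) has a separator $J^\circ$ with the following property. Let $\mathcal S$ be independent of $(U,W)$, with $\Pr\{\omega\in\mathcal S\}\le1/\ell$ for all $\omega$. Then, for every law of $(U,W)$ with $U\to W\to(J^\circ,Z^\circ)$,*

$$I(U;J^\circ)-I(U;Z^\circ)\le7+4\log(2+\log d).$$

The second ingredient concerns the test channel. Call $(x^n,y^n)$ *typical* if its joint type is within $n^{-1/3}$ of $p(x,y)$. The following lemma is proved in Appendix E.

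**Lemma 3.** *For all large $n$ the following holds. Let $X^n$ and $Y^n$ be independent of each other, with arbitrary laws, and let $(U^n,V^n)$ be the output of the memoryless test channel. Then there are sets $\mathcal T(v^n)$, each of size at most $2^{n(h_J+\delta)}$, such that*

$$\Pr\{(X^n,Y^n)\text{ is typical and }U^n\notin\mathcal T(V^n)\}\le\delta.$$

Choose $n$ large enough that Lemma 3 and the following three conditions hold.

- An i.i.d. pair with law $p(x,y)$ is typical with probability at least $1-\delta$.
- There is a map $\phi:\mathcal U^n\to\{0,1\}^r$ such that, in the i.i.d. case, the law of $(\phi(U^n),V^n,Z^n)$ is within $\delta$ of the law in which the first component is uniform and independent of the others. This is privacy amplification at a rate below $H(U|V,Z)$ [21].
- We have

$$q\,\big(1+2^{n(h_J+\delta)}\big)\,2^{-r}\le1.\tag{12}$$

## C.2 The Companion Channel

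Regard $\mathcal X$ and $\mathcal Y$ as cyclic groups. Let $\mathcal I$ be the disjoint union of the index sets $\mathcal I_1=\mathcal X^n$ and $\mathcal I_2=\mathcal Y^n$. Take $\mathcal M=\mathcal I_1\times\mathcal I_2\times\mathbb Z_\ell$, so that $\log d=O(n)$. Give the set $\mathcal R=\mathcal V^n\times(\{0,1\}^r)^{\mathbb F_q}$ the structure of an abelian group.

The construction has a further parameter $k$, which is chosen after $n$. We write $\epsilon_k$ for any quantity that tends to zero as $k\to\infty$, uniformly over protocols and their lengths.

A *label* is an element of $\mathcal L=\{0,1\}^{k^4}\times\mathcal R^{\mathcal I}$. Its components in $\mathcal R$ are called *pads* and are written $\lambda[e]$, $e\in\mathcal I$. A *table* is a function $\mathcal L\to\mathbb Z_\ell$. Each index $e\in\mathcal I$ has a label $\lambda_e$ held by one legitimate node and a table $g_e$ held by the other.

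The **input** of $\mathsf Q_0$ consists of $(\kappa,A)$, an offset $\bar x\in\mathcal X^n$, the labels $(\lambda_a)_{a\in\mathcal I_1}$, and the tables $(g_b)_{b\in\mathcal I_2}$.

The **receiver** observes (10). It also observes an offset $\bar y\in\mathcal Y^n$, the labels $(\lambda_b)_{b\in\mathcal I_2}$, and the tables $(g_a)_{a\in\mathcal I_1}$, all independent and uniform.

The **wire-tapper** observes the following five items. The same $\Theta$ is used throughout, and all other randomness is independent.

1. *Hints:* $S_e=g_e(\lambda_e)$ for all $e\in\mathcal I$.
2. *The output* (11), with $\mathcal S=\{(a,b,S_a+S_b):a\in\mathcal I_1,\ b\in\mathcal I_2\}$.
3. *Encrypted reports:* $\rho_{ab}+\lambda_a[b]+\lambda_b[a]$ for all $(a,b)\in\mathcal I_1\times\mathcal I_2$. To form the report $\rho_{ab}$, pass $(a+\bar x,\,b+\bar y)$ through the test channel to obtain $(U^n,V^n)$, and set $\rho_{ab}=(V^n,(\Phi_t)_{t\in\mathbb F_q})$. Here $\Phi_\Theta=\phi(U^n)$ if $(a+\bar x,\,b+\bar y)$ is typical, and $\Phi_\Theta=0$ otherwise. The other $\Phi_t$ are independent and uniform.
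4. *Tags:* $(\eta_{es},\eta_{es}(\lambda_e))$ for $e\in\mathcal I$ and $s=1,\dots,k$, where the $\eta_{es}:\mathcal L\to\{0,1\}^{k^2}$ are independent uniformly random functions.
5. *A list* $(L_t)_{t\in\mathbb F_q}$, where $L_\Theta=(g_e)_{e\in\mathcal I}$ and the other entries are independent and uniform.

## C.3 A Rate Achieved with Both Channels

The transmitter sends an i.i.d. sequence $X^n$ over $\mathsf P$ and an independent uniform input over $\mathsf Q_0$. The discussion has three messages.

1. The transmitter publishes $a=X^n-\bar x$ and $\lambda_a$.
2. The receiver publishes $b=Y^n-\bar y$, $\lambda_b$ and $S_a=g_a(\lambda_a)$.
3. The transmitter computes $S_b=g_b(\lambda_b)$, and publishes $\omega=(a,b,S_a+S_b)$ and $A_\omega$.

Both nodes now know $\kappa_\omega$. Let $E$ be the wire-tapper's entire view. Since $\omega\in\mathcal S$, the row $A_\omega$ is already contained in (11). The vector $W+\Theta G$ is uniform and independent of $\Theta$ and of the rest of the view. Given $E$, the symbol $\kappa_\omega$ determines $\Theta$ unless its coordinate of $G$ is zero, which has probability $1/q$. Hence

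$$H(\kappa_\omega|E)\ge H(\Theta|E)-1.$$

To bound $H(\Theta|E)$, we modify the experiment twice.

First, for every $e\notin\{a,b\}$, replace $S_e$ and the tag values of $\lambda_e$ by independent uniform values. Given the pads, these $k^3+\log\ell$ bits are the value of a uniformly random function at a uniform $k^4$-bit string that is used nowhere else. By the leftover hash lemma [22], the joint law with the functions and the pads changes by at most $|\mathcal I|\,2^{(k^3+\log\ell-k^4)/2}=\epsilon_k$. Every encrypted report other than that of $(a,b)$ now has a pad that appears nowhere else, so these reports are independent uniform noise.

Second, $\rho_{ab}$ is formed from $(X^n,Y^n)$, and $(a,b)$ is independent of $(X^n,Y^n,Z^n)$. Replacing its entry $\Phi_\Theta$ by a uniform string therefore changes the law by at most $2\delta$.

In the modified experiment, the view without $(S_a,S_b,\omega,A_\omega,\mathcal S,G)$ is independent of $\Theta$. Adding $S_a$ and $S_b$ gives at most $2\log\ell$ bits about $\Theta$. The other four variables then give nothing more.

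A change of law by $\xi$ changes $H(\Theta|E)$ by at most $\xi\ell+1$, as is seen by conditioning on the success of a maximal coupling. For large $k$ we conclude that

$$H(\kappa_\omega|E)\ge(1-3\delta)\ell-2\log\ell-2.\tag{13}$$

## C.4 The Capacity of the Companion Alone

Consider any protocol of length $N$ and rate $R\le\ell$ for $\mathsf Q_0$. Let $E$ now denote all the wire-tapper's channel outputs. The subscript $i$ denotes the channel use.

We use the following consequence of Jensen's inequality. If at most $2^{u}$ random variables $\xi_j$ each satisfy $\mathrm E\,2^{w\xi_j}\le2^{v}$, where $w>0$, then

$$\mathrm E\max_j\xi_j\le(u+v)/w.\tag{14}$$

**Step 1: Almost every label is either known or hard to guess.**

For $0\le s\le k$, let $F_s$ consist of $F$ and the first $s$ tags of every label. Let $\hat\lambda_{ie}$ be a most likely value of $\lambda_{ie}$ given $F_s$, and put

$$\Sigma_s=\big(K,\ W^N,\ \bar x^N,\ \bar y^N,\ (g_{ie}(\hat\lambda_{ie}))_{i,e}\big).$$

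This variable takes at most $2^{cN}$ values, where $c$ does not depend on $k$. At stage $s$, call the index $(i,e)$

- *known* if $\Pr\{\lambda_{ie}=\hat\lambda_{ie}|F_s\}\ge1-1/k$;
- *heavy* if the true value of $\lambda_{ie}$ has probability at least $2^{-k}$ given $(F_s,\Sigma_s)$.

An index is known but not heavy with probability at most $1/k+2^{-k}$. We show that few indices are heavy at stage $s$ and unknown at stage $s+1$.

For each possible value $\sigma$ of $\Sigma_s$ and each index, list the labels that have probability at least $2^{-k}$ given $(F_s,\sigma)$. Let $\xi_\sigma$ count the indices whose list contains a false label with the same $(s+1)$th tag as the true label. Given $F_s$ and all labels, these events are independent over the indices, and each has probability at most $2^{k-k^2}$. By (14) with $w=k^2-k$,

$$\mathrm E\max_\sigma\xi_\sigma\le\frac{(c+|\mathcal I|)N}{k^2-k}.\tag{15}$$

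Let $(\Sigma_s',\lambda')$ be a conditionally independent copy of $(\Sigma_s,\lambda)$ given $F_{s+1}$. Every index that is heavy in the copy and has $\lambda'_{ie}\ne\lambda_{ie}$ is counted by $\xi_{\Sigma_s'}$. By symmetry, (15) also bounds the expected number of heavy indices with $\lambda'_{ie}\ne\lambda_{ie}$.

If an index is unknown at stage $s+1$, then $\lambda'_{ie}\ne\lambda_{ie}$ has probability greater than $1/k$ given $(F_{s+1},\Sigma_s,\lambda)$. So on average at most $\epsilon_kN$ indices are heavy at stage $s$ and unknown at stage $s+1$.

Let $n_s$ be the expected number of known indices at stage $s$. It follows that the expected number of indices that are heavy and unknown at stage $s$ is at most $n_{s+1}-n_s+\epsilon_kN$. Since $0\le n_s\le|\mathcal I|N$, some $s<k$ satisfies

$$\mathrm E\,\#\{\text{indices that are heavy and unknown at stage }s\}\le\epsilon_kN.\tag{16}$$

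We fix this $s$. The set of known indices is a function of $F_s$.

Each tag depends on the data of one node only. So does each value $g_{ie}(\hat\lambda_{ie})$, given $F_s$. Moreover, the channel couples the two nodes only through $W$. It follows from (1) that

$$\text{given }(F_s,\Sigma_s),\text{ the labels and tables of one node are independent of those of the other.}\tag{17}$$

**Step 2: The hints at unknown indices are nearly uniform.**

Let $\Gamma$ consist of $F_s$, $\Sigma_s$ and all labels. Group the tables into $2N$ *families*, one for each use and each node, and order the families. For a given family, let $\mathcal G$ be its alphabet, and let $\mu$ be its law given $\Gamma$ and the earlier families. Conditional laws given null events are taken to be uniform. Call the family *exposed* if its value $g$ satisfies $\mu(g)>2^{k^5}/|\mathcal G|$.

Form $\tilde S$ from $S$ by replacing the hints at the unknown indices of every exposed family by fresh uniform values.

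Consider a family held by the receiver; the other case is symmetric. Let $\lambda$ be the vector of labels at its unknown indices, and let $g(\lambda)$ be the corresponding vector of hints. Given $\Gamma$ and the earlier families, the distance of the corresponding part of $\tilde S$ from uniform is

$$\Delta(\lambda)=\sum_{g\text{ not exposed}}\mu(g)\,\psi_\lambda(g(\lambda)).$$

Here $\psi_\lambda$ is the indicator of a suitable set, chosen as a function of $\mu$ and $\lambda$, minus its uniform mean.

By (17), $\mu$ depends only on $(F_s,\Sigma_s)$ and the receiver's data. It is therefore conditionally independent of $\lambda$ given $(F_s,\Sigma_s)$. Fix $(F_s,\Sigma_s,\mu)$. Let $\alpha(\lambda)$ be the conditional probability of $\lambda$, set to zero if any of its components is heavy. Then

$$\sum_\lambda\alpha(\lambda)\Delta(\lambda)=\sum_{g\text{ not exposed}}\mu(g)\Psi(g),\qquad\Psi(g)=\sum_\lambda\alpha(\lambda)\psi_\lambda(g(\lambda)).$$

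For uniform $g$, the function $\Psi$ has mean zero, and $\Psi\le1$. Changing one table entry changes $\Psi$ by at most the corresponding marginal mass of $\alpha$, which is at most $2^{-k}$. The squares of these bounds sum to at most $|\mathcal I|2^{-k}$. McDiarmid's inequality [23] thus gives

$$\sum_\lambda\alpha(\lambda)\Delta(\lambda)\le\frac1k+2^{k^5}\exp\Big(-\frac{2^{k+1}}{k^2|\mathcal I|}\Big)=\epsilon_k.\tag{18}$$

Now construct $S^*$, one family at a time. At the unknown indices, couple $\tilde S$ maximally to a uniform vector, conditionally on $\Gamma$ and the earlier families. At the known indices, set $S^*_{ie}=g_{ie}(\hat\lambda_{ie})$, and denote these values collectively by $\hat S$.

Given $\Gamma$, the entries of $S^*$ at unknown indices are independent and uniform. By (16), (18) and the definition of a known index, $S_i^*\ne\tilde S_i$ in at most $\epsilon_kN$ uses on average.

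**Step 3: Reduction to a simpler wire-tapper.**

Reveal to the wire-tapper which families are exposed, at a cost of at most $2N$ bits. We claim that it can then recover $\Theta_i$ in almost all uses that contain an exposed family.

A *candidate* is a value of $\Sigma_s$, of all labels, and of $\theta^N$. There are at most $2^{c'k^4N}$ candidates, where $c'$ does not depend on $k$. A candidate determines the tables $L_{i,\theta_i}$, and hence a pattern of exposed families under the rule of Step 2.

Condition on the legitimate variables, $F_s$ and $\Theta^N$, and fix a candidate. If $\theta_i\ne\Theta_i$, each family in $L_{i,\theta_i}$ is uniform given the earlier ones. It is therefore exposed with conditional probability at most $2^{-k^5}$. By (14), the maximum over candidates of the number of exposed families with $\theta_i\ne\Theta_i$ has mean at most

$$(c'k^4+2)N/k^5=\epsilon_kN.$$

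The wire-tapper selects any candidate that has the revealed pattern; the true candidate is one such. This proves the claim. Whenever it recovers $\Theta_i$, it also recovers $W_i$ from (11).

In uses with no exposed family, put $\tilde G_i=G_i$. In the other uses, draw $\tilde G_i$ afresh for the faded set defined by $\tilde S_i$. If $S_i^*=\tilde S_i$, put $G_i^*=\tilde G_i$. Otherwise, draw $G_i^*$ afresh for the faded set $\mathcal S_i^*$ defined by $S_i^*$. Let

$$Z_i^*=(\mathcal S_i^*,\ G_i^*,\ W_i+\Theta_iG_i^*).$$

Given $\Gamma$, $S^*$, $\Theta^N$ and the reports, the $G_i^*$ are independent and have the laws prescribed in (11).

Let $\mathcal O$ be the set of uses that have a known index in both $\mathcal I_1$ and $\mathcal I_2$. For $i\in\mathcal O$, let $a_i$ and $b_i$ be the first such indices, and let $\rho_i$ be the report for $(a_i,b_i)$. The wire-tapper decrypts it with the guessed labels, with error probability at most $2/k$.

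We may also give the wire-tapper the random seeds used for $\tilde S$ and $\tilde G$, since they are independent of $(K,F,E)$. It can then reproduce $(\hat S,Z^{*N},\rho_{\mathcal O})$, except in $\epsilon_kN$ uses on average. The alphabet of these variables in one use does not depend on $k$. Fano's inequality, applied to each use, gives

$$H(K|F,E)\le H(K|F_s,\hat S,Z^{*N},\rho_{\mathcal O})+(2+\epsilon_k)N.\tag{19}$$

**Step 4: The uses outside $\mathcal O$.**

Condition on $(F_s,\hat S)$. If $i\notin\mathcal O$, then all indices on one side are unknown. Hence each element of $\mathcal M$ lies in $\mathcal S_i^*$ with probability $1/\ell$.

For these $i$, the triples $(\mathcal S_i^*,G_i^*,\Theta_i)$ are independent of one another and of $(K,W^N,Z^*_{\mathcal O},\rho_{\mathcal O})$. Generate $J_i^\circ$ from $W_i$. Apply (9) to the uses outside $\mathcal O$, and apply Lemma 2 conditionally on each $V_i$. We obtain

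$$H(K|F_s,\hat S,Z^{*N},\rho_{\mathcal O})\le H(K|\Omega)+N\big[7+4\log(2+\log d)\big],\tag{20}$$

where $\Omega=(F_s,Z^*_{\mathcal O},\rho_{\mathcal O},J^\circ_{\mathcal O^c})$.

**Step 5: The uses in $\mathcal O$.**

Let $\Upsilon=(F_s,W_{\mathcal O},J^\circ_{\mathcal O^c})$. By (1) and the separator property, $(K,\bar x^N)$ and $(\hat K,\bar y^N)$ are independent given $\Upsilon$. Since $\Omega$ and $\Theta_{\mathcal O}$ determine $\Upsilon$,

$$H(K|\Omega)\le H(\Theta_{\mathcal O}|\Omega)+H(K|\Upsilon)\le H(\Theta_{\mathcal O}|\Omega)+H(K|\hat K).\tag{21}$$

For $i\in\mathcal O$, the sequences $a_i+\bar x_i$ and $b_i+\bar y_i$ are independent given $\Upsilon$. Let $\mathcal T_i(\Upsilon,v^n)$ be the sets supplied by Lemma 3. We take them to be empty at impossible values of $\Upsilon$.

Given $\Omega$, each $\theta\in\mathbb F_q^{\mathcal O}$ determines a value $\Upsilon(\theta)$. Write $\rho_i=(V_i^n,(\Phi_{it})_t)$, and say that $\theta$ *passes at $i$* if

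$$\Phi_{i\theta_i}\in\{0\}\cup\phi\big(\mathcal T_i(\Upsilon(\theta),V_i^n)\big).$$

Let $\mathcal B$ be the set of uses at which the true vector $\Theta_{\mathcal O}$ does not pass. By Lemma 3, $\mathrm E|\mathcal B|\le\delta N$. Revealing $\mathcal B$ and $\Theta_{\mathcal B}$ therefore costs at most $(1+\delta\ell)N$ bits.

Now condition on $\Theta_{\mathcal O}$ and on all of $\Omega$ except the entries $\Phi_{it}$ with $t\ne\Theta_i$. This fixes $\mathcal B$, and the remaining entries are independent and uniform. By (12), a fixed $\theta$ passes at each $i$ with $\theta_i\ne\Theta_i$ with probability at most $1/q$, independently over such $i$.

Consider the vectors $\theta$ that agree with $\Theta$ on $\mathcal B$ and pass everywhere else. The true vector is among them, and their expected number is at most

$$\Big(1+\frac{q-1}q\Big)^N\le2^N.$$

By Jensen's inequality,

$$H(\Theta_{\mathcal O}|\Omega)\le(2+\delta\ell)N.\tag{22}$$

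Combine (19)–(22), choose $k$ so that $\epsilon_k\le1$, and let $N\to\infty$. Every achievable $R\le\ell$ satisfies

$$R\le\delta\ell+12+4\log(2+\log d).$$

For large $n$ the right side is less than $\ell$. Since a key can always be shortened, it follows that

$$C(\mathsf Q_0)\le\delta\ell+O(\log n).\tag{23}$$

## C.5 Completion of the Proof

The *dilution* of a channel with parameter $\beta$ acts as that channel with probability $\beta$, and otherwise gives both outputs an erasure symbol. Its capacity is at most $\beta$ times that of the original channel. Indeed, the transmitter can simulate it by tossing the erasure coin in public after fixing each input. With probability tending to one, this requires at most $(\beta+o(1))N$ uses of the original channel.

Let $\mathsf Q$ be the dilution of $\mathsf Q_0$ with $\beta=1/n$. By (23),

$$C(\mathsf Q)\le\delta(h_Z-h_J)+O\Big(\frac{\log n}n\Big).$$

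After $N$ uses of $\mathsf P\times\mathsf Q$, the receiver announces the unerased uses of $\mathsf Q$. With probability tending to one, the nodes can then run the scheme of C.3 at least $(1/n-o(1))N$ times. By (2) and (13),

$$C(\mathsf P\times\mathsf Q)\ge(1-3\delta)(h_Z-h_J-3\delta)-O\Big(\frac{\log n}n\Big).$$

Choosing first the test, then $\delta$, then $n$, and finally $k$ proves (5). Together with Appendix A, this proves Theorem 1.

# D Proof of Lemma 2

Let $M\in\mathbb F_q^{\mathcal M\times m}$ and $\tau\in\mathbb F_q$ be independent and uniform, and set

$$J^\circ=(M,\ \gamma,\ A',\ \kappa')=(M,\ MB,\ A+\tau M,\ \kappa-\tau MB).$$

The probability that the receiver's output is $(B,y)$ and that $J^\circ$ takes a given value is proportional to

$$\#\{\tau:A+\tau M=A',\ \kappa-\tau\gamma=\kappa'\}\cdot\mathbf 1\{MB=\gamma,\ y=\kappa'+A'B\}.$$

The first factor involves only the input and $J^\circ$, and the second only the output and $J^\circ$. Hence $J^\circ$ is a separator.

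**A contraction bound.** Let $\mathrm E_0$ and $\|\cdot\|$ denote expectation and the $L^2$ norm when $W$ is uniform. We claim that

$$\|\mathrm E_0[f(W)|J^\circ]\|^2\le\frac3q\|f\|^2\qquad\text{whenever }\mathrm E_0f=0.\tag{24}$$

Let $\chi$ be a nontrivial additive character of $\mathbb F_q$, and expand

$$f=\sum_{\xi,\Xi}\chi(\xi\cdot\kappa+\Xi\cdot A)\,f_{\xi\Xi}(B).$$

The pair $(\kappa',A')$ is uniform and independent of $(B,M,\tau)$. Averaging over $\tau$ gives the orthogonal expansion

$$\mathrm E_0[f|J^\circ]=\sum_{\xi,\Xi}\chi(\xi\cdot\kappa'+\Xi\cdot A')\,\mathbf 1\{\xi\cdot\gamma=\Xi\cdot M\}\,\mathrm E_0[f_{\xi\Xi}(B)|M,\gamma].$$

Write $f_{\xi\Xi}=\bar f+\tilde f$, where $\bar f$ is its mean. If $(\xi,\Xi)=0$, then $\bar f=0$. Otherwise, the indicator equals one with probability at most $1/q+\Pr\{\xi B^T=\Xi\}\le2/q$.

Conditioning on $(M,MB)$ retains exactly the characters of $B$ whose frequencies lie in the row space of $M$. A fixed nonzero frequency lies there with probability at most $1/q$, because $m=|\mathcal M|+1$. The norm of each term is thus at most

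$$\sqrt{2/q}\,|\bar f|+\sqrt{1/q}\,\|\tilde f\|\le\sqrt{3/q}\,\|f_{\xi\Xi}\|,$$

which proves (24).

**Comparison of divergences.** Let $\mu$ be a law of $W$, with density $f$ relative to the uniform law. Let $D(\mu)$ be its divergence from the uniform law. Let $D_J(\mu)$ and $D_Z(\mu)$ be the corresponding divergences at the outputs $J^\circ$ and $Z^\circ$. From (11),

$$D_Z(\mu)=D(\mu)-\ell+H(\Theta|Z^\circ)\ge D(\mu)-\ell.\tag{25}$$

We claim that, for every $\mu$,

$$D_J(\mu)-D_Z(\mu)\le5.\tag{26}$$

Write $\mu=p'\mu'+p''\mu''$ by conditioning on $f\le q$ and on $f>q$. The first part has density at most $q/p'$. By (24) and the inequality $D\le\log(1+\chi^2)$,

$$p'D_J(\mu')\le p'\log(1+3/p')\le2.$$

The second part has a density $f''$ whose support has uniform measure at most $1/q$, so that $(\mathrm E_0\sqrt{f''})^2\le1/q$. Use the chain rule, the inequality $D(P\|Q)\ge-2\log\sum\sqrt{PQ}$, Jensen's inequality and (24). These give

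$$D(\mu'')-D_J(\mu'')\ge-\log\big\|\mathrm E_0[\sqrt{f''}\,|J^\circ]\big\|^2\ge-\log(4/q)=\ell-2.$$

By (25), $D_J(\mu'')-D_Z(\mu'')\le2$. Finally, $D_J$ is convex, and splitting into two parts raises the average of $D_Z$ by at most one bit. This proves (26).

**The wire-tapper's uncertainty.** Put $f_{\mathcal S}=\mathrm E_0[f\,|\,(A_\omega)_{\omega\in\mathcal S}]$. The posterior probability of the true $\Theta$ is $f(W)/\sum_tf(W+tG)$. Averaging over $G$ and using Jensen's inequality gives

$$\mathrm E\big[-\log p(\Theta|Z^\circ)\,\big|\,W,\mathcal S\big]\le\log\big(1+qf_{\mathcal S}/f\big).\tag{27}$$

The rows of $A$ are independent under the uniform law, and each is faded with probability at most $1/\ell$. Shearer's inequality for divergences [24] therefore gives $\mathrm E\log f_{\mathcal S}\le D(\mu)/\ell$. Since $\mathrm E[1/f_{\mathcal S}]\le1$, we have

$$\mathrm E\log(1+f_{\mathcal S})\le D(\mu)/\ell+1.\tag{28}$$

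**Proof of the bound.** Now let $\mu$ be the law of $W$ in the lemma. Put $T=0$ if $\log f(W)\le\ell$, and put $T=j\ge1$ if $2^{j-1}\ell<\log f(W)\le2^j\ell$. Then $H(T)\le\log(2+\log d)$.

Let $p_j=\Pr\{T=j\}$, and let $\mu_j$ be the law of $W$ given $T=j$. Let $\Delta_j$ be the difference of the two mutual informations given $T=j$. Then

$$I(U;J^\circ)-I(U;Z^\circ)\le2H(T)+\sum_jp_j\Delta_j.\tag{29}$$

In the two cases below, $f$, $f_{\mathcal S}$ and all expectations refer to $\mu_j$.

**Case 1:** $j=0$. Applying (26) to the posteriors given $U$ yields $\Delta_0\le5+D_Z(\mu_0)$. Since $f\le q/p_0$, relations (25), (27) and (28) give

$$D_Z(\mu_0)\le\mathrm E\log(f/q+f_{\mathcal S})\le\log\frac1{p_0}+\frac{D(\mu_0)}\ell+1\le2+2\log\frac1{p_0}.$$

**Case 2:** $j\ge1$. Put $t=2^{j-1}\ell$, so that $2^t<f\le2^{2t}/p_j$ on the support. By data processing, $\Delta_j\le H(W|Z^\circ)\le H(\Theta|Z^\circ)$.

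Bound this entropy by the cross-entropy with the equal mixture of the posterior and the uniform law. Together with (27), this gives

$$\Delta_j\le1+\mathrm E\min\big\{\ell,\ \log(1+2^{\ell-t}f_{\mathcal S})\big\}.$$

For $y\ge0$ and $t\ge\ell$, we have $\min\{\ell,(\ell-t+y)^+\}\le\ell y/t$. Taking $y=\log(1+f_{\mathcal S})$ and using (28), we obtain

$$\Delta_j\le2+\frac{D(\mu_j)+\ell}t\le5+\log\frac1{p_j}.$$

In both cases $\Delta_j\le7+2\log(1/p_j)$. Substituting in (29) gives the bound $7+4H(T)$, which proves the lemma.

# E Proof of Lemma 3

We combine the change of measure of Tyagi and Watanabe [25] with conditioning on a few random coordinates, as in [26].

Let $P$ be the joint law of $(X^n,Y^n,U^n,V^n)$, and take

$$\mathcal T(v^n)=\{u^n:P(u^n|v^n)\ge2^{-n(h_J+\delta)}\}.$$

Suppose that, for infinitely many $n$, some such $P$ gives the event in the lemma a probability greater than $\delta$. Let $\tilde P$ be $P$ conditioned on that event. Then $D(\tilde P\|P)\le c:=\log(1/\delta)$. With all information quantities computed under $\tilde P$, it follows that

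$$I(X^n;Y^n)\le c,\qquad H(U^n|V^n)\ge n(h_J+\delta)-c.\tag{30}$$

Let $t_1,t_2,\dots$ be independent uniform coordinates. Let $\Omega_j$ consist of $t_1,\dots,t_j$ and the values of $X$ and $Y$ at these coordinates. By the chain rule,

$$\sum_{j\ge0}I(X_{t_{j+1}};Y_{t_{j+1}}|\Omega_j,t_{j+1})\le I(X^n;Y^n).$$

Some term with $j\le\sqrt n$ is therefore at most $c/\sqrt n$. For this $j$, put $t=t_{j+1}$ and $J=(\Omega_j,t)$. The following four statements hold.

- $I(X_t;Y_t|J)\le c/\sqrt n$.
- The law of $(X_t,Y_t)$ tends to $p(x,y)$, because $\tilde P$ is supported on typical pairs.
- The conditional divergence of the law of $(U_t,V_t)$ given $(X_t,Y_t,J)$ from the test channel is at most $c/n$. This follows from convexity, and from superadditivity of the divergence relative to a product law.
- $H(U_t|V_t,J)\ge h_J+\delta-o(1)$. This follows from (30) and the bound $H(U^n|V^n)\le nH(U_t|V_t,J)+\sqrt n\log(|\mathcal X||\mathcal Y|)$.

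The conditional law of $(X_t,Y_t,U_t,V_t)$ given $J$ is a random point of a fixed compact simplex. Pass to a subsequence along which its distribution converges weakly. By lower semicontinuity of the divergence, the limit is supported on laws of the form $\alpha(x)\beta(y)p(u,v|x,y)$. Its mean has $(X,Y)$-marginal $p(x,y)$, and its average value of $H(U|V)$ is at least $h_J+\delta$.

By Carathéodory's theorem, a finitely supported distribution has the same properties. It defines a finite $J$ with $X\to J\to Y$ and $H(U|V,J)\ge h_J+\delta$. This contradicts the definition of $h_J$.

# References

[1] A. D. Wyner. The wire-tap channel. *Bell Syst. Tech. J.*, 54(8):1355–1387, 1975.

[2] I. Csiszár and J. Körner. Broadcast channels with confidential messages. *IEEE Trans. Inform. Theory*, 24(3):339–348, 1978.

[3] Y. Liang, H. V. Poor, and S. Shamai (Shitz). Secure communication over fading channels. *IEEE Trans. Inform. Theory*, 54(6):2470–2492, 2008.

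[4] U. M. Maurer. Secret key agreement by public discussion from common information. *IEEE Trans. Inform. Theory*, 39(3):733–742, 1993.

[5] R. Ahlswede and I. Csiszár. Common randomness in information theory and cryptography, Part I: Secret sharing. *IEEE Trans. Inform. Theory*, 39(4):1121–1132, 1993.

[6] U. M. Maurer and S. Wolf. Unconditionally secure key agreement and the intrinsic conditional information. *IEEE Trans. Inform. Theory*, 45(2):499–514, 1999.

[7] R. Renner and S. Wolf. New bounds in secret-key agreement: The gap between formation and secrecy extraction. In *Proc. EUROCRYPT*, 2003.

[8] A. Gohari and V. Anantharam. Information-theoretic key agreement of multiple terminals, Parts I and II. *IEEE Trans. Inform. Theory*, 56(8), 2010.

[9] A. Gohari, O. Günlü, and G. Kramer. Coding for positive rate in the source model key agreement problem. *IEEE Trans. Inform. Theory*, 66(10):6303–6323, 2020.

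[10] H. Abin and A. Gohari. On the source model key agreement problem. arXiv:2502.00294.

[11] G. Prettico and A. Acín. Can bipartite classical information resources be activated? arXiv:1203.1445.

[12] J. Pauwels, N. Gisin, and R. Renner. Bipartite bound information exists. arXiv:2607.25838.

[13] A. Winter and D. Yang. Potential capacities of quantum channels. *IEEE Trans. Inform. Theory*, 62(3):1415–1424, 2016.

[14] A. D. Wyner. The common information of two dependent random variables. *IEEE Trans. Inform. Theory*, 21(2):163–179, 1975.

[15] P. Cuff. Distributed channel synthesis. *IEEE Trans. Inform. Theory*, 59(11):7071–7096, 2013.

[16] U. Feige, J. Kilian, and M. Naor. A minimal model for secure computation. In *Proc. ACM Symp. Theory of Computing*, 1994.

[17] R. Impagliazzo and S. Rudich. Limits on the provable consequences of one-way permutations. In *Proc. ACM Symp. Theory of Computing*, 1989.

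[18] D. Unruh. Random oracles and auxiliary input. In *Proc. CRYPTO*, 2007.

[19] U. M. Maurer and S. Wolf. Information-theoretic key agreement: From weak to strong secrecy for free. In *Proc. EUROCRYPT*, 2000.

[20] K. Fan. Minimax theorems. *Proc. Nat. Acad. Sci. USA*, 39(1):42–47, 1953.

[21] I. Csiszár. Almost independence and secrecy capacity. *Probl. Inform. Transm.*, 32(1):40–47, 1996.

[22] J. Håstad, R. Impagliazzo, L. A. Levin, and M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Comput.*, 28(4):1364–1396, 1999.

[23] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics*. Cambridge University Press, 1989.

[24] M. Madiman and P. Tetali. Information inequalities for joint distributions, with interpretations and applications. *IEEE Trans. Inform. Theory*, 56(6):2699–2713, 2010.

[25] H. Tyagi and S. Watanabe. Strong converse using change of measure arguments. *IEEE Trans. Inform. Theory*, 66(2):689–703, 2020.

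[26] P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In *Proc. ACM-SIAM Symp. Discrete Algorithms*, 2012.
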